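# Sharp Limits on the Plasmon Enhancement of Coulomb Drag in Parallel Quantum Wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the plasmon contribution to Coulomb drag can be at large well separation $d$, for any mechanism of plasmon damping. For momentum-conserving layers, three sum rules limit it to a multiple of $d^{-4}\ln^4 d$, and we find the best possible constant. The logarithmic factor disappears unless the plasma frequencies of the layers are equal. In the finite-temperature random phase approximation we obtain the exact asymptotics: the plasmon contribution decays as $d^{-15/8}e^{-\sqrt{d/d_0}}$, with explicit $d_0$ and prefactor, and the total drag as $d^{-5}$. The $d^{-3}$ dependence associated with plasmon drag can therefore hold only over a finite range of separations.

---

Electron–electron collisions leave little trace in the resistance of a clean quantum well, but they are the origin of the friction between two wells. This friction, Coulomb drag, has become a standard probe of density fluctuations in two-dimensional electron systems [1,2]. Flensberg and Hu predicted that the coupled plasmons of the wells strongly enhance the drag rate $\tau_D^{-1}$ above about one fifth of the Fermi temperature [3], and the enhancement was later observed [4].

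The size of the effect depends on how the plasmons are damped, and theories have treated one damping mechanism at a time. With Landau damping in the random phase approximation (RPA), Refs. [3,5] found numerically that $\tau_D^{-1}$ varies roughly as $d^{-3}$. They left the analytic dependence open, and noted that their plasmon-pole approximation fails at large $d$, where the two resonances overlap. Later work added local-field corrections [6], viscosity [7], intralayer collisions [8] and an intrinsic conductivity [9]. Viscous damping, for example, gives $d^{-5}$ up to logarithms [7]. The model-independent limit on friction in Ref. [10] is for zero temperature and assumes perfect transmission up to an imposed wavevector cutoff. None of these results says how much drag plasmons can produce.

Here we answer that question at large $d$, and also solve the RPA problem. We set $\hbar=k_B=1$, absorb the dielectric constant into $e^2$, and use the friction coefficient $\Gamma=n_1m_2\tau_D^{-1}$, in the convention of Ref. [3]. The plasma frequency of layer $i$ is $\sqrt{g_iq}$, with $g_i=2\pi e^2n_i/m_i$, and $g=\min(g_1,g_2)$. The plasmon part $\Gamma_{\rm pl}$ is defined below. Limits are taken at fixed temperature $T$ and fixed layer properties. There are three results.

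(1) For momentum-conserving layers with $g_1=g_2$,

$$
\limsup_{d\to\infty}\frac{g\,d^4\,\Gamma_{\rm pl}}{c\,T\,\ln^4(gd/c^2)}\le C_*\approx4.12\times10^{-4}. \tag{1}
$$

The velocity $c$ is fixed by equilibrium properties of the layers. The constant $C_*$, given in closed form in Eq. (17), cannot be lowered.

(2) For momentum-conserving layers with $g_1\ne g_2$, $\Gamma_{\rm pl}=O(d^{-4})$. Even without momentum conservation, at every $d$ and $T$,

$$
\Gamma_{\rm pl}<T\sqrt{g_1g_2}\;g^{-3/2}\,d^{-7/2}. \tag{2}
$$

(3) For identical layers in the RPA, with $\xi=(\pi e^2nd/T)^{1/2}\to\infty$,

$$
\Gamma_{\rm pl}\simeq\frac{\pi^{1/4}}{16}\,\frac{T^{3/2}\,e^{(2\mu-3E_K)/4T}}{\sqrt{gE_F}\;d^{7/2}}\;\xi^{13/4}e^{-\xi}. \tag{3}
$$

Here $E_F$ is the Fermi energy, $\mu$ the chemical potential and $E_K$ the mean kinetic energy per electron. The sign $\simeq$ means that the ratio of the two sides tends to one. The total RPA drag falls as $d^{-5}$ at every temperature.

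Why should there be a limit that does not depend on the damping? A plasmon transfers momentum only if it can be emitted in one layer and absorbed in the other, so both layers must dissipate at the plasmon frequency. In a momentum-conserving layer, long-wavelength dissipation comes from the relaxation of stress. Its total strength is fixed by the difference between the instantaneous and static elastic moduli, and a damping mechanism only decides how this strength is distributed in frequency. We find the best distribution.

Our starting point is the drag formula of Ref. [3], for wells of zero width:

$$
\Gamma=\frac1{32\pi^2T}\int_0^\infty\! dq\,q^3\int_0^\infty\! d\omega\,\frac{\mathcal T(q,\omega)}{\sinh^2(\omega/2T)}, \tag{4}
$$

$$
\mathcal T=4|W_{12}|^2\,{\rm Im}\chi_1\,{\rm Im}\chi_2=\frac{4x^2\,{\rm Im}\,r_1\,{\rm Im}\,r_2}{|1-x^2r_1r_2|^2}. \tag{5}
$$

Here $W_{12}$ is the screened interlayer interaction, $x=e^{-qd}$, $V=2\pi e^2/q$, and $r_i=-V\chi_i/(1-V\chi_i)$. The polarizabilities $\chi_i$ may include intralayer interactions, since Eq. (4) also applies to layers that equilibrate rapidly in their own rest frames [8].

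Neglecting pressure, both plasmon branches satisfy $\omega^2\ge gq(1-x)$. We define $\Gamma_{\rm pl}$ as everything in Eq. (4) above half this frequency:

$$
t\equiv\omega^2\ge t_c\equiv gq(1-x)/4 .
$$

Since $\sinh(\omega/2T)\ge\omega/2T$,

$$
\Gamma_{\rm pl}\le\frac{T}{8\pi^2}\int_0^\infty dq\,q^3J(q),\qquad J=\int_{t_c}^\infty dt\,w(t)\,\mathcal T,\qquad w=\frac1{2t^{3/2}}. \tag{6}
$$

This becomes an equality for contributions with $\omega/T\to0$.

We use two properties of the layers.

(A) *Causality, passivity and the f-sum rule.* As a function of $z=\omega^2$,

$$
r_i(z)=\int_0^\infty\frac{d\sigma_i(t)}{t-z},\qquad d\sigma_i\ge0,\qquad\int d\sigma_i=g_iq .
$$

We also take the double layer to be stable, $x^2r_1(0)r_2(0)<1$.

(B) *Momentum conservation.* Let $z_i=g_iq/r_i(0)$ and $\bar z_i=(g_iq)^{-1}\int t\,d\sigma_i$. As $q\to0$,

$$
z_i=g_iq+O(q^2),\qquad \bar z_i-z_i=c_i^2q^2+o(q^2).
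$$

These are the long-wavelength forms of the compressibility and third-moment sum rules of a translation-invariant liquid with a parabolic band [11]. The quantity $m_in_ic_i^2$ is the difference between its instantaneous and static longitudinal moduli. In the RPA, $mc_i^2=3E_K-n\,\partial\mu/\partial n$. We write $c^2=(c_1^2+c_2^2)/2$ and assume $c>0$.

*Sum rules for the transmission* — We first turn (A) and (B) into constraints on $\mathcal T$. The mathematical tools are classical: the phase representation of functions that map the upper half-plane into itself [12], and the Markov moment problem [13]. Related sum rules are used to bound passive electromagnetic systems [14], and the same three density moments have been used to bound Coulomb energies [15].

Let $r=\sqrt{r_1r_2}$. If $r_i$ has argument $\beta_i\in[0,\pi]$, then $r$ has argument $(\beta_1+\beta_2)/2$, so $r$ also maps the upper half-plane into itself. The inequality $\sin\beta_1\sin\beta_2\le\sin^2[(\beta_1+\beta_2)/2]$ gives ${\rm Im}\,r_1\,{\rm Im}\,r_2\le({\rm Im}\,r)^2$. Define

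$$
h=\frac{1+xr}{1-xr},\qquad\theta(t)=\arg h(t+i0)\in[0,\pi].
$$

Since $\sin\theta=2x\,{\rm Im}\,r/|1-x^2r^2|$, we have

$$
\mathcal T\le\sin^2\theta, \tag{7}
$$

with equality for identical layers.

The function $\ln h$ has a bounded positive imaginary part in the upper half-plane. It vanishes at infinity and, by stability, is real on the negative axis. Therefore [12]

$$
\ln h(z)=\frac1\pi\int_0^\infty\frac{\theta(t)\,dt}{t-z}. \tag{8}
$$

Introduce

$$
P=q\sqrt{g_1g_2},\quad z_0=\sqrt{z_1z_2},\quad\bar z=\frac{\bar z_1+\bar z_2}{2},\quad D=\bar z-z_0,\quad z_\pm=z_0\pm xP .
$$

Then $r(0)=P/z_0$, and $\ln h=-2xP/z-2xP\bar z/z^2+o(z^{-2})$ as $z\to-\infty$. Comparison with Eq. (8), using monotone convergence, gives

$$
\int\theta\,\frac{dt}t=\pi\ln\frac{z_+}{z_-},\qquad\int\theta\,dt=2\pi xP,\qquad\int\theta\,t\,dt=2\pi xP\bar z . \tag{9}
$$

The first two relations need only (A).

Let $\eta$ be $\theta$ minus the step function equal to $\pi$ on $[z_-,z_+]$ and zero elsewhere. By Eq. (9), $\int\eta\,dt/t=\int\eta\,dt=0$ and $\int\eta\,t\,dt=2\pi xPD$. Because $0\le\theta\le\pi$, $\eta$ has the sign of $(t-z_-)(t-z_+)$. Integrating $\eta$ against $(t-z_-)(t-z_+)/t$ therefore gives the central identity

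$$
\int_0^\infty k(t)\,|\eta(t)|\,dt=2\pi xPD,\qquad k(t)=\frac{|t-z_-|\,|t-z_+|}{t}. \tag{10}
$$

By Eq. (7), $\mathcal T\le\sin^2\eta$. Transmission at any frequency thus uses up part of a fixed total, and it uses least near the two plasmons, where $k$ vanishes.

*Dependence of the bound on $d$* — Let $p_*=\max_{\theta>0}(\sin^2\theta)/\theta\approx0.7246$. The maximum occurs at $\theta_*\approx1.1656$, where $\tan\theta_*=2\theta_*$. The middle relation in Eq. (9) gives

$$
J\le\pi p_*\,xP\,t_c^{-3/2}. \tag{11}
$$

Substitution in Eq. (6) proves Eq. (2), because

$$
\frac{p_*}{\pi}\int_0^\infty\frac{y^{5/2}e^{-y}\,dy}{(1-e^{-y})^{3/2}}\approx0.93<1 .
$$

Equation (10) gives a second bound. Within a distance $\delta$ of $z_\pm$ we use $\mathcal T\le1$. Elsewhere we use $\mathcal T\le p_*|\eta|$ and $k\ge\delta\,xP/t$. Then $J\le2\delta\,t_c^{-3/2}+\pi p_*D/(\delta\sqrt{t_c})$, and the best $\delta$ gives

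$$
J\le\sqrt{8\pi p_*D}\,/\,t_c . \tag{12}
$$

To obtain the sharp constant, define

$$
\Psi(p)=\max_{0\le\phi\le\pi}\,(\sin^2\phi-p\phi).
$$

The maximum is at $\phi(p)=(\pi-\arcsin p)/2$ for $p<p_*$. For $p>p_*$, $\phi=\Psi=0$. Since $\Psi'=-\phi$, integration by parts gives

$$
Q\equiv\int_0^{p_*}\!\Psi\,dp=\int_0^{p_*}\!p\,\phi\,dp=\frac{\theta_*p_*^2}2+\frac{\pi-2\theta_*}8+\frac{\sin4\theta_*}{16}\approx0.3449 . \tag{13}
$$

We apply $\sin^2\eta\le\Psi(p)+p|\eta|$ with $p=\lambda k/w$. For every $\lambda>0$, Eq. (10) yields

$$
J\le\int_{t_c}^\infty dt\;w\,\Psi(\lambda k/w)+2\pi\lambda\,xPD . \tag{14}
$$

Equations (11), (12) and (14) hold at any separation.

Now let $g_1=g_2$, so that $P=gq$. By (B),

$$
D=\tfrac12\sum_i(\bar z_i-z_i)+\tfrac12\left(\sqrt{z_1}-\sqrt{z_2}\right)^2\simeq c^2q^2 ,
$$

since the last term is $O(q^3)$. Put $L=\ln(gd/c^2)$ and consider first the range

$$
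\sqrt L\le qd\le L/2-\sqrt L . \tag{15}
$$

Uniformly in this range, $q\to0$ and $\sqrt{PD}\ll xP\ll P$. Choose

$$
\Lambda_0=2\sqrt{Q/\pi PD},\qquad\lambda=\Lambda_0/(4xP^{3/2}).
$$

For $t\ge t_c$ we have $\lambda k/w\ge2\lambda\sqrt{t_c}\,xP\min_\pm|t-z_\pm|$. The integrand in Eq. (14) therefore vanishes outside two disjoint windows of width $O(\sqrt{PD})$ around $z_\pm$. Inside them, $w\simeq1/(2P^{3/2})$ and $\lambda k/w\simeq\Lambda_0|t-z_\pm|$. Hence

$$
J\le\frac{1+o(1)}{2P^{3/2}}\left(\frac{4Q}{\Lambda_0}+\pi PD\Lambda_0\right)\simeq2\sqrt{\pi Q}\;\frac cg . \tag{16}
$$

The integral of $q^3$ over the range (15) is asymptotic to $L^4/64d^4$.

The other wavevectors contribute less. Equation (12) gives $J=O[1/(1-x)]$ at small $q$. Thus $qd<\sqrt L$ contributes $O(L^2d^{-4})$, and $|qd-L/2|<\sqrt L$ contributes $O(L^{7/2}d^{-4})$. For $qd>L/2+\sqrt L$, Eq. (11) gives $O(d^{-7/2}L^{5/2}e^{-L/2-\sqrt L})=o(d^{-4})$. This proves Eq. (1), with

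$$
C_*=\frac{\sqrt Q}{256\,\pi^{3/2}} . \tag{17}
$$

The result is insensitive to our definition of $\Gamma_{\rm pl}$. Suppose that we include all $\omega>v_0q$, for any fixed velocity $v_0>0$. This covers the whole region above the particle–hole continuum. Fix a small wavevector $q_1$ and note that

$$
q/(1-x)\le q+1/d . \tag{18}
$$

For $q\le q_1$ and large $d$, (B) then implies $z_-\ge2t_c$. On $v_0^2q^2<t<t_c$ we thus have $w\le2k/(v_0qz_-z_+)$, and by Eq. (10) this interval adds $O[x/(1-x)]$ to $J$. For $q>q_1$, Eq. (9) bounds the addition by $\pi p_*xP/(v_0q)^3$. The drag changes by $O(d^{-4})$, which leaves Eq. (1) intact.

*Attainment of the bound* — Take any layer obeying (A) and (B). We construct a response with exactly the same three moments, two copies of which give equality in Eq. (1).

Any function $0\le\theta\le\pi$ obeying Eq. (9) defines such a response, through Eq. (8) and $r=(h-1)/[x(h+1)]$. Indeed, this $r$ maps the upper half-plane into itself, is positive on the negative axis and vanishes at infinity, so it has the form (A). Equation (9) fixes its three moments.

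For $q$ in the range (15), start with the step of height $\pi$ on $[\zeta_-,\zeta_+]$, where $\zeta_\pm=\bar z\pm xP$. Near each edge, add $\phi(\Lambda|t-\zeta_\pm|)$ on the outer side and subtract it on the inner side. For $\Lambda$ comparable to $\Lambda_0$ the two modified windows are disjoint, and $0\le\theta\le\pi$.

Each modification is odd about its edge, and their contributions to $\int\theta\,t\,dt$ cancel. The last two relations in Eq. (9) therefore hold exactly. The integral $\int\theta\,dt/t$ increases by

$$
\int_{-\infty}^{\infty} dy\,|y|\,\phi(\Lambda|y|)\left[\frac1{\zeta_-^2-y^2}-\frac1{\zeta_+^2-y^2}\right]\simeq\frac{8xQ}{P^2\Lambda^2}.
$$

The first relation in Eq. (9) requires this increase to equal

$$
\pi\ln(z_+/z_-)-\pi\ln(\zeta_+/\zeta_-)\simeq2\pi xD/P .
$$

By the intermediate value theorem, it holds exactly for some $\Lambda\simeq\Lambda_0$.

Equation (13) gives $\int_0^{p_*}\sin^2\phi\,dp=2Q$. Hence $\int\mathcal T\,dt=8Q/\Lambda$, and $J\simeq2\sqrt{\pi Q}\,c/g$, which saturates Eq. (16). The frequencies involved tend to zero, so Eq. (6) is saturated as well.

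Finally, choose separations $d_1,d_2,\dots$ growing so fast that their ranges (15) of $q$ are disjoint. Use the construction for $d_j$ in the $j$th range, and the original response at all other $q$. This single response does not depend on $d$, and for it the upper limit in Eq. (1) equals $C_*$.

*Dependence of the bound on relative densities* — Let $g_1<g_2$. Wavevectors $q>q_1$ give an exponentially small contribution by Eq. (11), so we take $q\le q_1$. Split each spectral measure at $t_m=(g_1+g_2)q/2$, writing $r_i=r_i^<+r_i^>$. By (B),

$$
\int\frac{(t-z_i)^2}{t}\,d\sigma_i=g_iq\,(\bar z_i-z_i)=O(q^3).
$$

Since $|t_m-z_i|$ is of order $q$, it follows that $r_1^>(0)$ and $r_2^<(0)$ are $O(q)$. Each layer has little spectral weight near the plasmon of the other.

For $t<t_m$, $r_2^>$ is real. Equation (5) is then unchanged if $(r_1,r_2)$ is replaced by $(r_1',r_2^<)$, where

$$
r_1'=\frac{r_1}{1-x^2r_1r_2^>}.
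$$

To check this, use ${\rm Im}\,r_1'={\rm Im}\,r_1/|1-x^2r_1r_2^>|^2$ and

$$
1-x^2r_1r_2=(1-x^2r_1r_2^>)(1-x^2r_1'r_2^<).
$$

The function $r_1'$ maps the upper half-plane into itself, because $-1/r_1'=-1/r_1+x^2r_2^>$. It is positive on the negative axis and vanishes at infinity. Equations (7) and (8) therefore apply to the new pair.

By (B) and Eq. (18), $r_1'(0)=O[1/(1-x)]$. Thus $\rho^2\equiv r_1'(0)\,r_2^<(0)=O[q/(1-x)]$, which is small for small $q_1$ and large $d$. Evaluating Eq. (8) at $z=0$, we find

$$
\int_{t_c}^{t_m}w\,\mathcal T\,dt\le\frac{\pi p_*}{2\sqrt{t_c}}\,\ln\frac{1+x\rho}{1-x\rho}=O\!\left(\frac{x}{1-x}\right).
$$

For $t>t_m$, the same argument applies to the pair $r_1^>$ and $r_2/(1-x^2r_2r_1^<)$. Integration with weight $q^3$ proves $\Gamma_{\rm pl}=O(d^{-4})$.

The factor $\ln^4d$ is thus possible only when $n_1/m_1=n_2/m_2$. For unequal masses this differs from the condition of equal Fermi velocities, which locates the RPA peak at the moderate separations studied in Ref. [3].

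*Dependence of the RPA drag rate on $d$* — Take identical layers, and let $f(v)$ be the normalized distribution of one velocity component in the Fermi gas. It is smooth, even and decreasing in $|v|$. At large $v$,

$$
f\simeq E_F^{-1}\sqrt{mT/2\pi}\;e^{(\mu-mv^2/2)/T},\qquad f'\simeq-(mv/T)f .
$$

With $s=\omega/q$ and $b=q/2m$, the Lindhard function is $V\chi=(g/q)F(s)$, where

$$
F(s)=\int\frac{f(v)\,dv}{(s+i0-v)^2-b^2},\qquad{\rm Im}F=\frac{\pi}{2b}\,[f(s+b)-f(s-b)].
$$

In terms of $u=1/(V\chi)$,

$$
\mathcal T=\frac{4x^2({\rm Im}\,u)^2}{|u-1-x|^2\,|u-1+x|^2}. \tag{19}
$$

For bounded $q$ and large $s$, ${\rm Re}F=s^{-2}+(3E_K/m+b^2)s^{-4}+O(s^{-6})$. This expansion may be differentiated, because all derivatives of $f$ decay rapidly. For $q\to0$ and $s\to\infty$ it follows that

$$
{\rm Re}\,u=\frac qg\left[s^2-\frac{3E_K}m+o(1)\right],\qquad\frac{\partial\,{\rm Re}\,u}{\partial s^2}\simeq\frac qg,\qquad{\rm Im}\,u\simeq\frac{\pi q}{g}s^4|f'(s')|, \tag{20}
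$$

with some $|s'-s|\le b$.

Put $A=mg/2T=\pi e^2n/T$ and $q_0=\sqrt{A/d}$, so that $\xi=q_0d=A/q_0$. Three regions are negligible compared with Eq. (3). In estimating them we omit powers of $d$.

First, $q>2q_0$ contributes at most $e^{-2\xi}$, by Eq. (11).

Second, let $q<q_0/5$. One factor in the denominator of Eq. (19) is at least $x^2$, so

$$
\mathcal T\le4\,{\rm Im}\,u\sum_\pm{\rm Im}\,\frac1{1\pm x-u}.
$$

The functions $(1\pm x-u)^{-1}=r/(1\pm xr)$ each have total spectral weight $gq$. Hence $\int_{t_c}^\infty\mathcal T\,dt\le8\pi gq\,\sup_{t\ge t_c}{\rm Im}\,u$. Since $(1-x)/q$ decreases with $q$, we have $ms^2/2T\ge[5/4-o(1)]\,\xi$ throughout this region. It contributes at most $e^{-[5/4-o(1)]\xi}$.

Third, for $q_0/5\le q\le2q_0$, let $s_0$ solve ${\rm Re}\,u=1$, and consider $t\ge t_c$ outside the window $|s^2-s_0^2|\le T/(m\ln\xi)$. Here $x$ is exponentially small in $\xi$, so the denominator of Eq. (19) is bounded below by a power of $d$. The numerator is at most $e^{-2qd-A/2q}\le e^{-2\xi}$.

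Inside the window, $qs\to0$ and $s^2=g/q+3E_K/m+o(1)$. Equation (20) then gives, uniformly,

$$
{\rm Im}\,u\simeq\gamma(q)=K\,(A/q)^{3/2}e^{-A/q},\qquad K=2\sqrt\pi\,\frac{T}{E_F}\,e^{(\mu-3E_K/2)/T}.
$$

The range of ${\rm Re}\,u$ in the window greatly exceeds both $x$ and $\gamma$. The frequency integral is therefore a convolution of two Lorentzians:

$$
J\simeq\frac{\pi}{\sqrt{gq}}\;\frac{x^2\gamma}{x^2+\gamma^2}. \tag{21}
$$

For $x\gg\gamma$ this is the plasmon-pole approximation of Ref. [5]. The denominator accounts for the overlap of the resonances, as it does for viscous damping in Ref. [7].

The integral over $q$ is controlled by the point $q_*$ at which $x=\gamma\equiv x_*$. There $q_*d-A/q_*=O(\ln d)$, so $q_*\simeq q_0$ and $q_*d+A/q_*=2\xi+o(1)$. Consequently,

$$
x_*^2=x(q_*)\,\gamma(q_*)\simeq K\xi^{3/2}e^{-2\xi}.
$$

Set $y=(q-q_*)d$. At fixed $y$, $x=x_*e^{-y}$ and $\gamma\simeq x_*e^{y}$. Throughout $q_0/5\le q\le2q_0$, the last factor in Eq. (21) is at most $\min(x,\gamma)\le x_*e^{-|y|/5}$. Dominated convergence now gives

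$$
\Gamma_{\rm pl}\simeq\frac{T\,q_0^{5/2}x_*}{8\pi\sqrt g\,d}\int_{-\infty}^\infty\frac{e^{-y}\,dy}{2\cosh2y}.
$$

The integral equals $\pi\sqrt2/4$, and Eq. (3) follows.

It remains to add the region $t<t_c$. The function $F$ has no real zero, since $F(0)<0$ and ${\rm Im}F<0$ for $s>0$. Together with its large-$s$ expansion, this shows that ${\rm Re}(1/F)-s^2$ is bounded and that ${\rm Im}(1/F)=O(s\,e^{-ms^2/4T})$, uniformly for $q\le q_1$. Equation (18) then gives ${\rm Re}\,u\le(1-x)/2$, and so $\mathcal T\le16({\rm Im}\,u)^2/\sinh^2qd$. We may therefore let $d\to\infty$ under the integral at fixed $qd$ and $s$. In this limit $\mathcal T\simeq({\rm Im}\,u)^2/\sinh^2qd$.

Wavevectors $q>q_1$ give an exponentially small contribution. For $s>q_1/2m$ this follows from Eq. (9). For smaller $s$ we have $s<b$, and ${\rm Re}F<0$ because $f$ is even and decreasing. Equation (19) then gives $\mathcal T\le4x^2({\rm Im}\,V\chi)^2=O(x^2s^2/q^2)$.

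Using $\int_0^\infty y^4dy/\sinh^2y=\pi^4/30$, we obtain the total drag,

$$
\Gamma\simeq\frac{\pi^2T}{240\,g^2d^5}\int_0^\infty\frac{ds}{s^2}\left[{\rm Im}\frac1{F(s)}\right]^2_{b\to0}. \tag{22}
$$

This extends the $Td^{-5}$ law known for degenerate layers [8,16] to any $T/E_F$.

Equation (3) has the local exponent $-\partial\ln\Gamma_{\rm pl}/\partial\ln d=15/8+\xi/2$. For GaAs with $n=1.5\times10^{11}\,{\rm cm}^{-2}$ at $40\,$K, it rises from about $3.1$ at $d=400\,$Å to $3.5$ at $700\,$Å. This is the range in which Ref. [3] found an approximate $d^{-3}$ law. The comparison is only indicative, since $\xi\approx3$ there and that calculation gave the total rate for wells of finite width.

Some limitations should be stated. All our results concern Eq. (4), which omits retardation, phonon exchange and departures from a drifting equilibrium distribution. Equation (3) includes Landau damping only. In a real sample collisions eventually dominate the damping, and the model-independent bounds are then the relevant statements. Those bounds do not cover arbitrarily slow modes, such as thermal diffusion [7]. The limit (1) is approached only logarithmically, so Eqs. (11) and (14) should be used at finite $d$. The constant $C_*$ is optimal among responses obeying (A) and (B), but we have not identified a material that reaches it, nor found the best constant for mismatched layers.

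In summary, (1) the compressibility, $f$ and third-moment sum rules limit plasmon drag to order $Td^{-4}\ln^4d$, with the sharp constant of Eq. (17); (2) a mismatch of the plasma frequencies lowers this limit to order $d^{-4}$; and (3) Landau damping alone gives the stretched exponential of Eq. (3). By Eq. (2), no passive damping mechanism obeying the $f$-sum rule can sustain a $d^{-3}$ plasmon drag at large separations.

---

[1] T. J. Gramila, J. P. Eisenstein, A. H. MacDonald, L. N. Pfeiffer, and K. W. West, Phys. Rev. Lett. **66**, 1216 (1991).

[2] B. N. Narozhny and A. Levchenko, Rev. Mod. Phys. **88**, 025003 (2016).

[3] K. Flensberg and B. Y.-K. Hu, Phys. Rev. Lett. **73**, 3572 (1994).

[4] N. P. R. Hill *et al.*, Phys. Rev. Lett. **78**, 2204 (1997); H. Noh *et al.*, Phys. Rev. B **58**, 12621 (1998).

[5] K. Flensberg and B. Y.-K. Hu, Phys. Rev. B **52**, 14796 (1995).

[6] S. M. Badalyan, C. S. Kim, G. Vignale, and G. Senatore, Phys. Rev. B **75**, 125321 (2007).

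[7] S. S. Apostolov, A. Levchenko, and A. V. Andreev, Phys. Rev. B **89**, 121104(R) (2014).

[8] W. Chen, A. V. Andreev, and A. Levchenko, Phys. Rev. B **91**, 245405 (2015).

[9] D. Zverevich and A. Levchenko, arXiv:2306.13534.

[10] P. Ben-Abdallah and K. Joulain, Phys. Rev. B **82**, 121419(R) (2010).

[11] N. Iwamoto, Phys. Rev. A **30**, 3289 (1984); S. Conti and G. Vignale, Phys. Rev. B **60**, 7966 (1999).

[12] N. Aronszajn and W. F. Donoghue, J. Anal. Math. **5**, 321 (1956).

[13] M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems* (American Mathematical Society, Providence, 1977).

[14] A. Bernland, A. Luger, and M. Gustafsson, J. Phys. A **44**, 145205 (2011); H. Shim, L. Fan, S. G. Johnson, and O. D. Miller, Phys. Rev. X **9**, 011043 (2019).

[15] M. Turlakov and A. J. Leggett, Phys. Rev. B **67**, 094517 (2003).

[16] A.-P. Jauho and H. Smith, Phys. Rev. B **47**, 4420 (1993).
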